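\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\sL}{\mathsf{\Lambda}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the geometric sieve for quadrics}
\author{Claude}
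\date{Autonomous unpublished manuscript}

\begin{abstract}
Browning and Heath-Brown have shown that Ekedahl's geometric sieve holds on
quadrics of rank at least five. We give a shorter and more elementary proof,
by covering the rational points with conics through a fixed point. For a
quadric in $\PP^n$ this also improves the saving in the secondary term from
$B^{1/n}$ to $B^{1/(n-1)}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two coprime polynomials seldom take values with a large common prime factor.
This principle, known as the geometric sieve, is due to Ekedahl \cite{Ek}, and
was made quantitative by Bhargava \cite[Thm.~3.3]{Bh}. It allows one to impose
conditions at infinitely many primes at once, as in the work of Poonen
\cite{Po} on coprime and square-free values of polynomials, or that of Poonen
and Voloch \cite{PV} on the local solubility of hypersurfaces.

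In these results the variables range freely over a box. Browning and
Heath-Brown \cite{BHB} proved that the sieve survives when the variables are
confined to the zeros of a quadratic form of rank at least $5$. There are
also versions for affine quadrics, due to Cao and Huang \cite{CH} and to Cao,
Huang and Zhang \cite{CHZ}, and for toric varieties, due to Huang \cite{Hu}.
For the theorem of \cite{BHB} we know of no proof other than the original one,
which Sun \cite[Appendix~A]{Su} has recently adapted to some inhomogeneous
polynomials.

Our purpose is to give a simpler proof. It leads to a slightly stronger result.

\begin{theorem}\label{t:geom}
Let $X\subset\PP^n$ be a quadric of rank at least $5$ and let $Z\subset X$ be a
subvariety of codimension at least $2$, both defined over $\QQ$. Write
$\mathscr{Z}$ for the scheme-theoretic closure of $Z$ in $\PP^n_\ZZ$. Suppose
that $B\ge1$, $M>1$ and $\ve>0$. Then there are
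\[
\ll_{\ve,X,Z}B^\ve\left(\frac{B^{n-1}}{M\log M}+B^{n-1-1/(n-1)}\right)
\]
points of $X(\QQ)$ with naive height at most $B$ whose reduction modulo $p$
lies in $\mathscr{Z}(\FF_p)$ for at least one prime $p>M$.
\end{theorem}

On choosing integral forms that cut out $\mathscr{Z}$, and representing
rational points by primitive integer vectors, one sees that this is contained
in the next statement.

\begin{theorem}\label{t:main}
Let $Q,F_1,\dots,F_r\in\ZZ[X_0,\dots,X_n]$ be forms, with $Q$ quadratic of rank
at least $5$, whose common zero locus $Z\subset\PP^n$ has dimension at most
$n-3$. Let $N(B,M)$ count the integer zeros of $Q$ in $[-B,B]^{n+1}$ at which
$F_1,\dots,F_r$ are all divisible by one and the same prime $p>M$. Then
\[
N(B,M)\ll_{\ve,Q,F_1,\dots,F_r}
\frac{B^{n-1+\ve}}{M\log M}+B^{n-1-1/(n-1)+\ve},
\]
for all $B\ge1$, $M>1$ and $\ve>0$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{BHB}, with $1/(n-1)$ in place of $1/n$.
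As there, the quadric may be singular. Examples in \cite{BHB} show that such
bounds can fail in ranks $3$ and $4$, and we do not revisit the separate result
\cite[Thm.~1.3]{BHB} on certain forms of rank $4$.

\medskip

We follow \cite{BHB} in writing the quadric as $x_0x_1=q(x_2,\dots,x_n)$ and
retaining only the condition $x_1\mid q(x_2,\dots,x_n)$. At this point Browning
and Heath-Brown fix $x_1$ and cover the solutions of the congruence by lattices
of rank $n-1$. This calls for point counts on quadrics and their hyperplane
sections over finite fields, a transference theorem to control successive
minima, and a form of the affine sieve for lopsided boxes that is uniform in
the coefficients.

We avoid all of these by making the choices in the opposite order. We first
place $(x_1,\dots,x_n)$ in a lattice of rank two and small determinant, chosen
without reference to $q$. The key observation, Lemma \ref{l:key}, is that a
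typical lattice leaves only $O(B^\ve)$ possibilities for $x_1$. Just one
variable then remains, and it can be sieved with a single resultant.
Geometrically, each lattice corresponds to a conic on the quadric through the
point $(1:0:\dots:0)$.

The use of resultants, and the argument for Lemma \ref{l:affine}(b), belong to
the classical sieve \cite{Bh,Ek,Po}. The idea of covering rational points by
plane sections of small height is taken from Heath-Brown \cite{HB}, and was
applied to quadric surfaces by Browning and Heath-Brown \cite{BHB2}. Rank two
lattices of small determinant through a given vector also appear in the work of
Browning, Le Boudec and Sawin \cite{BLS}, and the first bound in
\eqref{eq:count} is a crude form of a theorem of Schmidt \cite{Sc}. We quote no
result from any of these papers. From the geometry of numbers we need only
Minkowski's first theorem and the existence of a reduced basis in rank two.

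\subsection*{Notation}
We put $m=n-1$, so that $m\ge3$. We write $\|\cdot\|$ for the Euclidean norm,
$\|\x\wedge\y\|$ for the area of the parallelogram spanned by $\x$ and $\y$,
and $\e_1,\dots,\e_n$ for the standard basis of $\ZZ^n$. Implied constants may
depend on $\ve$ and on the given forms, and the value of $\ve$ may change from
line to line. We make free use of the divisor bound $\tau(k)\ll k^\ve$.

\section{Estimates in affine space}

We begin with a familiar bound of Schwartz--Zippel type.

\begin{lemma}\label{l:zeros}
Let $A_1,\dots,A_k\ge1$. A non-zero polynomial in $k$ variables, of degree at
most $D$, has $O(A_1\cdots A_k/\min_i A_i)$ integer zeros with $|x_i|\le A_i$
for all $i$. The implied constant depends only on $k$ and $D$.
\end{lemma}

\begin{proof}
Use induction on $k$. Either the leading coefficient with respect to $X_k$
vanishes at $(x_1,\dots,x_{k-1})$, or there are at most $D$ choices for $x_k$.
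\end{proof}

We shall work with three forms
\begin{equation}\label{eq:forms}
\begin{aligned}
&q\in\ZZ[X_2,\dots,X_n], &&\text{quadratic of rank at least $3$},\\
&f\in\ZZ[X_1,\dots,X_{n-2},X_{n-1}], &&\text{non-constant, with }
  f(\e_{n-1})\ne0,\\
&g\in\ZZ[X_1,\dots,X_{n-2},X_n], &&\text{non-constant, with } g(\e_n)\ne0,
\end{aligned}
\end{equation}
all regarded as functions on $\ZZ^n$. Given $M>1$, we call $\x\in\ZZ^n$
\emph{bad} if some prime $p>M$ divides both $f(\x)$ and $g(\x)$. Let
\[
E=\{\bv\in\ZZ^n:v_1=0\}\cong\ZZ^m.
\]

\begin{lemma}\label{l:affine}
Let $V\ge1$. Among the vectors $\bv\in E$ with $\|\bv\|\le V$,
\begin{itemize}
\item[(a)] there are $O(V^{m-2+\ve})$ for which $q(\bv)=0$, and
\item[(b)] there are $O(V^{m-1+\ve}(1+V/M))$ which are bad.
\end{itemize}
\end{lemma}

\begin{proof}
A non-zero multiple of $q$ takes the shape $c_1Y_1^2+\dots+c_mY_m^2$, with
integers $c_i$ and independent integral linear forms $Y_i$. At least three of
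the $c_i$ are non-zero, so we may assume that $c_1,c_2>0$. Once $y_3,\dots,y_m$
are fixed we have an equation $c_1y_1^2+c_2y_2^2=k$ with $k\ll V^2$. This has
$O(V^\ve)$ solutions, by the divisor bound in $\QQ(\sqrt{-c_1c_2})$, and (a)
follows.

Part (b) is trivial unless $M\ge|g(\e_n)|$, as we now assume. By Lemma
\ref{l:zeros} there are $O(V^{m-1})$ vectors with $f(\bv)=0$. For the others,
the coordinates $v_2,\dots,v_{n-1}$ determine $f(\bv)$, and so leave $O(V^\ve)$
choices for $p$. Since $p\nmid g(\e_n)$, the condition $p\mid g(\bv)$ then
leaves $O(1+V/M)$ choices for $v_n$.
\end{proof}

\section{The sieve on the quadric: preliminaries}

Theorem \ref{t:main} will be obtained from the following statement, in which
the quadric has been replaced by a divisibility condition.

\begin{theorem}\label{t:div}
Let $q,f,g$ be as in \eqref{eq:forms}. For $B\ge1$, $M>1$ and $h\in\NN$, let
$\cS$ be the set of bad primitive vectors $\x\in\ZZ^n$ such that
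\[
\|\x\|\le B,\qquad q(\x)\ne0,\qquad x_1\mid hq(\x).
\]
Then $\#\cS\ll(hB)^\ve(B^m/M+B^{m-1/m})$.
\end{theorem}

The rest of this section deduces Theorem \ref{t:main}. It is enough to show
that
\begin{equation}\label{eq:goal}
N(B,M)\ll B^\ve\left(B^m/M+B^{m-1/m}\right),
\end{equation}
since $\log M\ll B^\ve$ when $M\le B$, while the second term dominates when
$M>B$.

The singular locus of the quadric $X:Q=0$ is a linear space of dimension at
most $n-5$. If it contains $X(\QQ)$ then $N(B,M)\ll B^{n-4}$. Otherwise
projection from a smooth rational point shows that $X(\QQ)$ is Zariski dense in
the irreducible variety $X$. Pick a smooth point of $X$ on each
$(n-3)$-dimensional component of $Z$ over $\overline{\QQ}$. By density there is
a smooth point $P\in X(\QQ)$ which lies outside $Z$ and is orthogonal, with
respect to $Q$, to none of the points picked. The tangent hyperplane $T$ at $P$
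then contains none of these components, whence $\dim(Z\cap T)\le n-4$.

Completing $P$ to a hyperbolic pair, we obtain rational coordinates in which
$P=(1:0:\dots:0)$, the hyperplane $T$ is $X_1=0$, and $X$ is given by
\[
X_0X_1=q(X_2,\dots,X_n),
\]
with $q$ of rank at least $3$. The projection of $Z\cap T$ from $P$ has
codimension at least $2$ in the space $\PP^{n-2}$ with coordinates
$X_2,\dots,X_n$, and so misses some rational line. After a linear change in
these coordinates the line is $X_2=\dots=X_{n-2}=0$. As $P\notin Z$, it follows
that
\begin{equation}\label{eq:miss}
Z\cap\{X_1=\dots=X_{n-2}=0\}=\emptyset.
\end{equation}
By rescaling we may arrange that the new coordinates are integral linear forms
in the old ones, and that $q$ has integer coefficients.

We now produce $f$ and $g$ by Noether normalisation. Let $I$ be the ideal
generated by $Q,F_1,\dots,F_r$ over $\QQ$. By \eqref{eq:miss} and the
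Nullstellensatz, $I+(X_1,\dots,X_{n-2})$ contains all monomials of large
degree. Hence $\QQ[X_0,\dots,X_n]/I$ is a finite module over
$\QQ[X_1,\dots,X_{n-2}]$, so that $X_{n-1}$ and $X_n$ satisfy monic equations
over this ring. Taking homogeneous parts and clearing denominators, we obtain
forms $f,g\in I$ as in \eqref{eq:forms}. After multiplying by a further integer
we may assume that, in the old coordinates, they lie in the ideal generated by
$Q,F_1,\dots,F_r$ over $\ZZ$.

The vectors counted by $N(B,M)$ therefore give rise to distinct pairs
$(y_0,\y)\in\ZZ\times\ZZ^n$, of norm at most $cB$ for a constant $c\ge1$, such
that $y_0y_1=q(\y)$ and $\y$ is bad. If $q(\y)=0$ there are $O(B)$ choices for
$(y_0,y_1)$, and so $O(B^{m-1+\ve})$ pairs in all, by Lemma \ref{l:affine}(a).
Otherwise $\y$ determines $y_0$. We then write $\y=h\x$ with $h\in\NN$ and $\x$
primitive, so that $\|\x\|\le cB/h$ and $y_0x_1=hq(\x)\ne0$.

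If $h\le M$ then $\x$ is bad, and Theorem \ref{t:div} applies. If $h>M$ we
merely note that $x_2,\dots,x_n$ leave $O(B^\ve)$ choices for $x_1$. Thus
\[
N(B,M)\ll B^\ve\Bigg(B^{m-1}
+\sum_{h\le cB}\bigg(\frac{(B/h)^m}{M}+(B/h)^{m-1/m}\bigg)
+\sum_{h>M}(B/h)^m\Bigg),
\]
and \eqref{eq:goal} follows.

\section{The sieve on the quadric: lattices of rank two}

It remains to prove Theorem \ref{t:div}. Put $\Delta=\sqrt{m}\,B^{1-1/m}$.
Since $m\ge3$ we have
\begin{equation}\label{eq:sizes}
B\Delta^m\ll B^m
\quad\text{and}\quad
\Delta^{m+1}+B\Delta^{m-1/2}+B^2\Delta^{m-2}\ll B^{m-1/m}.
\end{equation}
Let $\cL$ be the set of all rank two lattices $\sL\subset\ZZ^n$, primitive or
not, for which $\sL\not\subset E$ and $\Delta/2<\det\sL\le\Delta$.

\begin{lemma}\label{l:cover}
Every $\x\in\cS$ lies in some $\sL\in\cL$.
\end{lemma}

\begin{proof}
As $\x$ is primitive, the orthogonal projection of $\ZZ^n$ onto $\x^\perp$ is a
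lattice of rank $m$ and determinant $\|\x\|^{-1}$. By Minkowski's theorem it
has a non-zero vector of length at most $\sqrt{m}\,\|\x\|^{-1/m}$. If
$\y\in\ZZ^n$ projects to this vector then $0<\|\x\wedge\y\|\le\Delta$. Since
$x_1\ne0$ we may take $\sL=\ZZ\x+\ZZ\,2^k\y$, for a suitable $k\ge0$.
\end{proof}

For each $\sL\in\cL$ we fix a generator $\bv=\bv(\sL)$ of $\sL\cap E$ and
extend it to a basis $\bv,\z$ of $\sL$. Then $z_1\ne0$, so that
$\|\bv\|\le\|\z\wedge\bv\|\le\Delta$. After subtracting a multiple of $\bv$ we
may suppose that $\z$ lies in the cylinder
\[
C(\bv)=\{\ba\in\RR^n:0\le\ba\cdot\bv\le\|\bv\|^2,\
\|\ba\wedge\bv\|\le\Delta\}.
\]
In particular $\|\z\|\le2\Delta$. The cylinder has length $\|\bv\|\ge1$ and
radius $\Delta/\|\bv\|\ge1$. Placing a unit cube at each integer point and
comparing volumes, in dimensions $m+1$ and $m$ respectively, we obtain
\begin{equation}\label{eq:cyl}
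\#(C(\bv)\cap\ZZ^n)\ll\Delta^m\|\bv\|^{1-m},\qquad
\#(C(\bv)\cap E)\ll\Delta^{m-1}\|\bv\|^{2-m}.
\end{equation}
On summing over $\bv\in E$ with $0<\|\bv\|\le\Delta$, the first bound yields
\begin{equation}\label{eq:count}
\#\cL\ll\Delta^{m+1},\qquad
\sum_{\sL\in\cL}\frac{1}{\|\bv(\sL)\|}\ll\Delta^{m+\ve}.
\end{equation}

In this basis the divisibility condition almost determines one coordinate.

\begin{lemma}\label{l:key}
Let $\sL\in\cL$ and let $\x=s\z+t\bv\in\cS\cap\sL$. Then $s\mid hq(\bv)$ and
$0<|s|\le2B\|\bv\|/\Delta$.
\end{lemma}

\begin{proof}
We have $x_1=sz_1$, so that $s$ is a non-zero divisor of $hq(\x)$. Now
$q(\x)\equiv t^2q(\bv)\pmod{s}$, and $\gcd(s,t)=1$ because $\x$ is primitive.
Hence $s\mid hq(\bv)$. Finally, $|s|\det\sL=\|\x\wedge\bv\|\le B\|\bv\|$.
\end{proof}

As for the other coordinate, given any $\ba\in\RR^n$, the integers $t$ with
$\|\ba+t\bv\|\le B$ lie in an interval of length $2B/\|\bv\|$. There are
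$O(B/\|\bv\|)$ of them, since $\|\bv\|\le\Delta\ll B$.

Let $R(\bu,\w)$ be the resultant of $f(s\bu+t\w)$ and $g(s\bu+t\w)$, viewed as
binary forms in $s,t$ of degrees $\deg f$ and $\deg g$. This is an integral
form in the $2n$ coordinates of $\bu$ and $\w$. For $(\bu,\w)=(\e_{n-1},\e_n)$
the two binary forms are non-zero multiples of a power of $s$ and a power of
$t$ respectively, whence
\begin{equation}\label{eq:R}
R(\e_{n-1},\e_n)\ne0.
\end{equation}
We call $\sL$ \emph{degenerate} if $f$ and $g$ have a non-trivial common zero
in its complex span. Thus $R$ vanishes at every basis of a degenerate lattice,
and at no basis of a non-degenerate one. The next result saves almost a factor
$\Delta^{1/2}$ over \eqref{eq:count}.

\begin{lemma}\label{l:deg}
Let $\cL_0$ be the set of degenerate $\sL\in\cL$ with
$\|\bv(\sL)\|^2>2\Delta$. Then
\[
\sum_{\sL\in\cL_0}\frac{1}{\|\bv(\sL)\|}\ll\Delta^{m-1/2+\ve}.
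\]
\end{lemma}

\begin{proof}
By Lagrange--Gauss reduction, each $\sL\in\cL_0$ has a basis $\bu,\w_0$ with
$\|\bu\|\le\|\w_0\|$ and $\|\bu\|\|\w_0\|\le2\det\sL\le2\Delta$. Here
$u_1\ne0$, since $\bu$ is shorter than $\bv$. Let $U$ be the power of $2$ with
$U\le\|\bu\|<2U$ and put $W=2\Delta/U$, so that $1\le U\le\|\w_0\|\le W$.
Taking $\w=\w_0+j\bu$ for $0\le j\le W/U$, we see that $\sL$ has at least $W/U$
bases $\bu,\w$ satisfying
\begin{equation}\label{eq:bases}
\|\bu\|\le2U,\qquad\|\w\|\le3W,\qquad u_1\ne0,\qquad R(\bu,\w)=0.
\end{equation}
For any one of them we have $\bv=\pm(u_1\w-w_1\bu)/d$, with $d=\gcd(u_1,w_1)$.
Hence $2U\|\bv\|\ge\|\bu\wedge\bv\|\ge|u_1|\Delta/(2d)$, which gives
\[
\frac{1}{\|\bv\|}\ll\frac{\gcd(u_1,w_1)}{|u_1|W}.
\]

When $u_1$ and $w_1$ are fixed, $R$ is a non-zero polynomial in the other $2m$
variables. Indeed its homogeneous part of degree $\deg R$ is obtained by
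setting $u_1=w_1=0$, and this is non-zero by \eqref{eq:R}. Lemma \ref{l:zeros}
therefore shows that \eqref{eq:bases} has $O(U^{m-1}W^m)$ solutions for each
$u_1,w_1$. Moreover
\[
\sum_{|w_1|\le3W}\gcd(u_1,w_1)\le\sum_{d\mid u_1}d\,(6W/d+1)\ll WU^\ve
\]
for $0<|u_1|\le2U$. Thus the lattices belonging to a given $U$ contribute
\[
\ll\frac{U}{W}\cdot U^{m-1}W^m\sum_{0<|u_1|\le2U}\frac{U^\ve}{|u_1|}
\ll U\Delta^{m-1+\ve}.
\]
The lemma follows on summing over the powers of two $U\le\sqrt{2\Delta}$.
\end{proof}

We can now estimate $\#\cS$. Call a vector $\bv\in E$ with
$0<\|\bv\|\le\Delta$ \emph{exceptional} if $\|\bv\|^2\le2\Delta$, or if
$q(\bv)=0$, or if $\bv$ is bad. In view of Lemma \ref{l:cover} it suffices to
count the points $\x=s\z+t\bv$ of $\cS$ on three kinds of lattice.

\medskip

Suppose first that $\bv(\sL)$ is not exceptional and that $\sL$ is not
degenerate. By Lemma \ref{l:key} there are $O((hB)^\ve)$ choices for $s$. If a
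prime $p>M$ divides $f(\x)$ and $g(\x)$ then it divides $R(\z,\bv)$, since
$\gcd(s,t)=1$. This integer is non-zero and is bounded by a fixed power of
$2\Delta$, so there are $O(B^\ve)$ choices for $p$. The coefficients of
$t^{\deg f}$ in $f(s\z+t\bv)$ and of $t^{\deg g}$ in $g(s\z+t\bv)$ are $f(\bv)$
and $g(\bv)$. These are not both divisible by $p$, because $\bv$ is not bad.
Hence $t$ lies in $O(1)$ residue classes modulo $p$. By \eqref{eq:count}, the
total contribution from such lattices is
\begin{equation}\label{eq:one}
\ll(hB)^\ve\sum_{\sL\in\cL}\left(1+\frac{B}{M\|\bv(\sL)\|}\right)
\ll(hB)^\ve\left(\Delta^{m+1}+\frac{B\Delta^m}{M}\right).
\end{equation}

Suppose next that $\bv(\sL)$ is not exceptional and that $\sL$ is degenerate.
There are again $O((hB)^\ve)$ choices for $s$, and we allow all
$O(B/\|\bv\|)$ values of $t$. By Lemma \ref{l:deg} the contribution is
\begin{equation}\label{eq:two}
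\ll(hB)^\ve B\Delta^{m-1/2}.
\end{equation}

Finally we fix an exceptional $\bv$, and treat together all the lattices with
$\bv(\sL)=\bv$. Let $\x',\z'\in E$ be obtained from $\x,\z$ by setting the
first coordinate to zero. Since $x_1$ divides the non-zero integer
$hq(\x)=hq(\x')$, each $\x'$ arises from $O((hB)^\ve)$ points $\x\in\cS$. We
therefore count the vectors
\[
\x'=s\z'+t\bv,
\]
noting that $\|\x'\|\le B$ and $\z'\in C(\bv)\cap E$. By \eqref{eq:cyl}, each
$s$ allows $O(B\Delta^{m-1}\|\bv\|^{1-m})$ pairs $(\z',t)$. Lemma \ref{l:key}
leaves $O((hB)^\ve)$ values of $s$ if $q(\bv)\ne0$, and $O(B\|\bv\|/\Delta)$
values if $q(\bv)=0$. On splitting the range $0<\|\bv\|\le\Delta$ dyadically
and applying Lemma \ref{l:affine}, we find that
\[
\sum_{\|\bv\|^2\le2\Delta}\|\bv\|^{1-m}\ll\Delta^{1/2},\qquad
\sum_{\bv\text{ bad}}\|\bv\|^{1-m}\ll\Delta^\ve\Big(1+\frac{\Delta}{M}\Big),
\]
and
\[
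\sum_{q(\bv)=0}\|\bv\|^{2-m}\ll\Delta^\ve,
\]
the sums being over $\bv\in E$ in this range. Hence the exceptional vectors
contribute
\begin{equation}\label{eq:three}
\ll(hB)^\ve\left(B\Delta^{m-1/2}+\frac{B\Delta^m}{M}+B^2\Delta^{m-2}\right).
\end{equation}

By \eqref{eq:sizes}, each of \eqref{eq:one}, \eqref{eq:two} and
\eqref{eq:three} is $O((hB)^\ve(B^m/M+B^{m-1/m}))$. This proves Theorem
\ref{t:div}, and with it Theorems \ref{t:geom} and \ref{t:main}.

\end{document}
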